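\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\BB{{\mathbb B}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}

\begin{document}
\title{Gluing stochastic flows on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Hajri and Raimond showed that the stochastic flows of kernels solving Tanaka's SDE on an oriented metric graph correspond to families of solutions on the star graphs attached to its vertices. We give a simpler proof, in which both directions are cases of one gluing theorem, obtained with a partition of unity. The classification of flows on star graphs is not used. We also give the exact condition, implicit in the original proof, for the glued flow to be stationary.

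\section{Introduction}
A metric graph is a collection of intervals joined at their end points. A Brownian particle on such a space moves as on the line until it meets a vertex, where it chooses among the adjacent edges with prescribed weights \cite{FW,FS}. When all particles are driven by the same Brownian motion $W$, their joint motion is described by the equation
\begin{equation}\tag{$E$}\label{E}
K_{s,t}f(x)=f(x)+\int_s^tK_{s,u}f'(x)\,dW_u+\frac12\int_s^tK_{s,u}f''(x)\,du,
\end{equation}
whose unknown $K$ is a stochastic flow of kernels in the sense of Le Jan and Raimond \cite{LR04}. The solutions were classified for Tanaka's equation on the line in \cite{LR06}, on star graphs in \cite{H}, and on the circle in \cite{HRc}. Hajri and Raimond \cite[Theorem 2.4]{HR} then reduced the general case to that of star graphs: solutions on the stars can be assembled into a solution on the graph, and can be recovered from it. For later developments see \cite{HRi,RR}.

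The proof in \cite{HR} defines a short-time kernel according to whether and where a particle hits a vertex. The flow property, the Feller property and the SDE are checked for this kernel case by case, and are then carried over to products of such kernels. The converse requires a second construction. The information needed on the supports of the star flows comes from their classification.

We keep from \cite{HR} the idea of multiplying short-time kernels on an event where $W$ oscillates little, but we change the kernel. Ours is the average \eqref{k} of the local flows with respect to a partition of unity. It involves no hitting time, and it inherits continuity and the SDE from the local flows by linearity. Moreover the local flows may live on arbitrary graphs. Gluing the stars into $G$, and gluing one neighbourhood of $G$ into a star, are thus the same operation.

The facts about supports are proved directly, in two short lemmas. For star graphs both are contained in \cite{H}, and their methods are known. The first uses stochastic characteristics \cite{Ku}. The second uses uniqueness of the conditional mean given $W$, an idea from \cite{LR02} applied to graphs in \cite{H,HRi}, which we implement with exponential martingales as is usual for transport equations (see \cite{Ma}). Besides standard stochastic calculus, the proof only uses the existence of skew Brownian motion as a strong solution \cite{HS}.

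One point of the statement needs a correction. The proof in \cite{HR} tacitly uses that the star flows are \emph{jointly} stationary. This does not follow from the stated hypotheses, and without it the glued flow is not stationary. We prove everything else without this assumption, and show that it is necessary and sufficient for stationarity. Our references are to the arXiv version of \cite{HR}. Its variants with one noise per edge are not considered here.

The paper is arranged as follows. Section 2 gives the definitions and the theorem. Section 3 contains the gluing construction. In Section 4 we show that solutions on a star have finite support, and in Section 5 we deduce the theorem. Section 6 is an appendix on the hypotheses, which the proof does not use.

\section{Definitions and main result}
\subsection{Oriented metric graphs}
Let $G$ be a connected graph with an at most countable set $V$ of vertices and open edges $E_i$, $i\in I$, equipped with the shortest path distance $d$. Each edge is oriented by a unit speed parametrization $e_i:J_i\to\bar E_i$, where $J_i$ is $[0,L_i]$, $[0,\infty)$ or $(-\infty,0]$. As in \cite{HR}, there are no loops, all degrees are finite, and the lengths of the edges are bounded below by some $L\in(0,\infty)$. We write $B(x,r)$ and $\bar B(x,r)$ for open and closed balls; the latter are compact. For $x=e_i(r)\in E_i$ we write $x+w=e_i(r+w)$ when $r+w\in J_i$.

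Let $I_v^+$ and $I_v^-$ index the edges leaving and entering $v$. These edges carry transmission parameters $\alpha_v^i\ge0$ of sum one. Let $G_v$ be the union of $v$ and of these edges. Extending each of them to a half-line gives the star graph $\hat G_v$, with the same orientations and parameters. We regard $G_v$ as a subset of both $G$ and $\hat G_v$, and so omit the embedding denoted $i_v$ in \cite{HR}.

\subsection{Flows and the SDE}
Derivatives are taken along the oriented edges, and are set to zero on $V$. The domain $\cD$ consists of the continuous functions $f$ such that each $f\circ e_i$ is $C^2$ on $J_i$ with bounded first and second derivatives, and
$$\sum_{i\in I_v^+}\alpha_v^if_i'(v)=\sum_{i\in I_v^-}\alpha_v^if_i'(v)\qquad(v\in V),$$
where $f_i'(v)$ is the limit of $f'$ at $v$ along $E_i$. A \emph{test function} is a compactly supported function, smooth on each edge and constant near each vertex. Test functions belong to $\cD$ and are dense in $C_0(G)$.

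Let $W$ be a real white noise: $W_{s,t}=W_t-W_s$ for a two-sided Brownian motion. For a family of random kernels $K_{s,t}$, let $\cF^K_{s,t}$ be generated by the null sets and the variables $K_{a,b}(x)$, $s\le a\le b\le t$, $x\in G$. Define $\cF^W_{s,t}$ likewise. A family $(\cF_{s,t})$ is \emph{i.d.i.} if the $\sigma$-fields of non-overlapping intervals are independent. Let $C_0(G;L^2)$ be the Banach space of continuous maps $F:G\to L^2(\PP)$ vanishing at infinity, with norm $\|F\|=\sup_x\|F(x)\|_{L^2}$.

\begin{definition}\label{flow}
A family $(K_{s,t})_{s\le t}$ of random probability kernels on $G$ is a flow if:
\begin{enumerate}
\item[(a)] $K_{s,t}$ is $\cB(G)\otimes\cF^K_{s,t}$-measurable, and $(\cF^K_{s,t})$ is i.d.i.;
\item[(b)] $K_{s,s}(x)=\delta_x$, and $K_{s,u}(x)=K_{s,t}K_{t,u}(x)$ a.s., for all $s\le t\le u$ and $x\in G$;
\item[(c)] for $f\in C_0(G)$, the map $(s,t)\mapsto K_{s,t}f$ is continuous with values in $C_0(G;L^2)$.
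\end{enumerate}
It is a stochastic flow of kernels (SFK) if it is also stationary, meaning that the law of $(K_{s,t}(x))_{x\in G}$ depends only on $t-s$.
\end{definition}

Condition (c) restates conditions (5)--(7) of \cite[Definition 2.1]{HR}. The joint measurability in (a) is the convention that allows independent kernels to be composed, as they are in \cite{HR}; see \cite{Ri} for a discussion. Uniqueness is always meant up to modification, that is, a.s.\ for each $(s,t,x)$.

\begin{definition}\label{sol}
A flow $K$ is a solution if each $W_{s,\cdot}$ is a Brownian motion in the filtration $\cF^K_{s,\cdot}\vee\cF^W_{s,\cdot}$, if \eqref{E} holds a.s.\ for all $s\le t$, $x\in G$ and $f\in\cD$, and if for all $(s,x)$,
\begin{equation}\label{N}
K_{s,u}(x,V)=0\quad\text{for $du\otimes\PP$-almost every }(u,\omega).
\end{equation}
\end{definition}

Condition \eqref{N} makes the values given to $f'$ and $f''$ on $V$ immaterial. It is implicit in \cite{HR}, where the solutions on stars are those classified in \cite{H}. Section \ref{sticky} treats the case where it is dropped.

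Applying \eqref{E} to a countable dense set of test functions, we see that $u\mapsto K_{s,u}(x)$ has a vaguely continuous version, with values in the measures of mass at most one. This version is used in all statements about paths, in particular in the definition of
$$\rho_s^{x,v}=\inf\{u\ge s:\ K_{s,u}(x,G_v)<1\},\qquad x\in G_v.$$
For solutions $K$ on $G$ and $\hat K^v$ on $\hat G_v$, consider the property
\begin{equation}\label{P}
K_{s,t}(x)=\hat K^v_{s,t}(x)\ \text{ a.s.\ on }\{t<\rho_s^{x,v}\},\quad\text{for all }s<t,\ x\in G_v.
\end{equation}
We can now state the theorem of Hajri and Raimond.

\begin{theorem}\label{main}
{\bf(i)} For each $v\in V$, let $\hat K^v$ be an SFK solution on $\hat G_v$, and suppose that $\hat\cF_{s,t}=\bigvee_v\cF^{\hat K^v}_{s,t}$ is i.d.i. There is a unique solution $K$ on $G$ such that $\cF^K_{s,t}\subset\hat\cF_{s,t}$ for all $s\le t$ and \eqref{P} holds for all $v$. It is an SFK if and only if the joint law of $(\hat K^v_{s,t})_{v\in V}$ depends only on $t-s$.

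{\bf(ii)} Let $K$ be an SFK solution on $G$. For each $v\in V$ there is a unique SFK solution $\hat K^v$ on $\hat G_v$ such that $\cF^{\hat K^v}_{s,t}\subset\cF^K_{s,t}$ for all $s\le t$ and \eqref{P} holds.
\end{theorem}

\section{Construction of a solution out of local solutions}
All graphs below have edges of length at least $L$. Put $\ell=L/16$ and
$$A_{s,t}=\{|W_{a,b}|<\ell/4\ \text{ for all }s\le a\le b\le t\}.$$
For a partition $\Pi=\{s=t_0<\dots<t_n=t\}$, put $A_\Pi=\bigcap_jA_{t_{j-1},t_j}$. By uniform continuity of $W$, $\PP(A_\Pi)\to1$ as the mesh tends to zero, uniformly for $[s,t]$ in a bounded interval.

\begin{lemma}\label{local}
Let $K$ be a solution and fix $(s,x)$. Almost surely, for all $t\ge s$:
\begin{enumerate}
\item[(a)] if $x\notin V$ and $x+W_{s,u}$ stays in the open edge of $x$ for $s\le u\le t$, then $K_{s,t}(x)=\delta_{x+W_{s,t}}$;
\item[(b)] on $A_{s,t}$, $K_{s,t}(x,\bar B(x,\ell))=1$.
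\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be a test function. Extend each $f\circ e_i$ by constants to a function $f_i$ on $\RR$. Let $J\ni0$ be the open interval of those $w$ for which translation by $w$ keeps each point of the support of $f'$ in its open edge. For $w\in J$, the formula $f^w(e_i(r))=f_i(r-w)$ defines a test function, and $\partial_wf^w=-(f^w)'$. By \eqref{E}, $F(t,w)=K_{s,t}f^w(x)$ satisfies
$$dF=p\,dW+q\,dt,\qquad p=-\partial_wF,\quad q=\tfrac12\partial_w^2F.$$
These fields are smooth in $w$, with jointly continuous derivatives. So the It\^o--Wentzell formula \cite[Theorem 3.3.1]{Ku} applies:
$$d\big[F(t,W_{s,t})\big]=(p+\partial_wF)\,dW+(q+\partial_wp+\tfrac12\partial_w^2F)\,dt=0.$$
Hence $K_{s,t}f^{W_{s,t}}(x)=f(x)$ until $W_{s,\cdot}$ leaves $J$.

For (a), use a sequence of functions $0\le f\le1$ with $f(x)=1$ and supports shrinking to $x$. This also gives (b) when $d(x,V)\ge\ell/4$. If $d(x,v)<\ell/4$, take $0\le f\le1$ equal to $1$ on $\bar B(v,\ell/4)$ and to $0$ off $B(v,\ell/2)$. For $|w|<\ell/4$ we have $w\in J$, and $f^w$ vanishes off $B(v,3\ell/4)\subset B(x,\ell)$. This proves (b).
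\end{proof}

Choose $x_0$ with $d(x_0,V)>\ell$ and a test function $\phi$ with $\phi(x_0+w)=w$ for $|w|\le\ell/4$. By (a),
\begin{equation}\label{W}
W_{s,t}=K_{s,t}\phi(x_0)\quad\text{a.s.\ on }A_{s,t}.
\end{equation}
Summing over fine partitions gives $\cF^W_{s,t}\subset\cF^K_{s,t}$ for every solution $K$.

Now fix an i.d.i.\ family $\cF_{s,t}\supset\cF^W_{s,t}$, increasing with the interval. Call a flow \emph{adapted} if $\cF^K_{s,t}\subset\cF_{s,t}$ for all $s\le t$. Independence and Fubini's theorem give the following rule, which we use whenever kernels are composed.

\smallskip
\noindent\emph{Substitution rule.} Let $\mu$ be an $\cF_{s,t}$-measurable random finite measure. If a $\cB\otimes\cF_{t,u}$-measurable property of $(y,\omega)$ holds a.s.\ for each $y$, then a.s.\ it holds for $\mu$-almost every $y$.
\smallskip

Suppose that the balls of radius $L/2$ around vertices of two graphs are identified, respecting lengths, orientations and transmission parameters. Call the common centre $v$. Two solutions $K$ and $K'$ on these graphs \emph{agree at $v$} if
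$$K_{s,t}(x)=K'_{s,t}(x)\ \text{ a.s.\ on }A_{s,t},\quad\text{for all }s\le t,\ x\in\bar B(v,\ell).$$
By Lemma \ref{local}, both measures are then carried by the common ball.

\begin{theorem}\label{glue}
Let $H$ be a graph with vertex set $V$. For each $v\in V$, let $K^v$ be an adapted solution on a graph $H^v$, and let $B(v,L/2)$ be identified as above with a ball of $H^v$. There is a unique adapted solution $K$ on $H$ that agrees with $K^v$ at $v$ for every $v$. If the law of $(K^v_{s,t})_{v\in V}$ depends only on $t-s$, then $K$ is stationary.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Construction of $K$}
We cover $H$ by charts $U_c$, $c\in V\cup I$. For a vertex, $U_v=B(v,8\ell)$. For an edge, $U_i=E_i$ is viewed as an interval of $H^i=\RR$, on which we take the solution $K^i_{s,t}(x)=\delta_{x+W_{s,t}}$. For $j=1,2,3$ shrink the charts to
$$U_v^j=B(v,(8-j)\ell),\qquad U_i^j=\{x\in E_i:\ d(x,V)>j\ell\}.$$
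The sets $U_c^3$ still form a locally finite open cover. Let $(\chi_c)$ be a continuous partition of unity with $\chi_c=0$ off $U_c^3$. Let $\theta_c:H\to[0,1]$ be smooth on the edges, equal to $1$ on $U_c^1$, and have closed support inside $U_c$. Define a sub-Markov kernel on $H$ by
\begin{equation}\label{k}
k_{s,t}f(x)=\sum_c\chi_c(x)\,K^c_{s,t}(\theta_cf)(x),
\end{equation}
where $\theta_cf$ is extended by zero from $U_c$ to $H^c$. This kernel is $\cB(H)\otimes\cF_{s,t}$-measurable.

If $x\in U_c^2$, then by Lemma \ref{local}(b), on $A_{s,t}$ the measure $K^c_{s,t}(x)$ is carried by $\bar B(x,\ell)$, where $\theta_c=1$. If $x$ belongs to two of the sets $U_c^2$, one of them lies in an edge, because the balls $U_v$ are disjoint. Then $d(x,V)>2\ell$, and both measures equal $\delta_{x+W_{s,t}}$ by Lemma \ref{local}(a). Therefore
\begin{equation}\label{chart}
k_{s,t}(x)=K^c_{s,t}(x)\ \text{ a.s.\ on }A_{s,t},\quad\text{for every }x\in U_c^2.
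\end{equation}
Given any $x$, choose $c$ with $x\in U_c^3$, so that $\bar B(x,\ell)\subset U_c^2$. For $s\le t\le u$, \eqref{chart} gives, a.s.\ on $A_{s,u}$,
\begin{equation}\label{short}
k_{s,t}k_{t,u}(x)=K^c_{s,t}K^c_{t,u}(x)=K^c_{s,u}(x)=k_{s,u}(x).
\end{equation}

For a partition $\Pi$ with $n$ steps, put $k_\Pi=k_{t_0,t_1}\cdots k_{t_{n-1},t_n}$. Almost surely on $A_\Pi$, $k_\Pi(x)$ is a probability measure carried by $\bar B(x,n\ell)$, and by \eqref{short} it is unchanged when points are added to $\Pi$. Let $\Pi_m$ divide $[s,t]$ into $2^m$ equal steps. The sequence $k_{\Pi_m}(x)$ is thus a.s.\ eventually constant. Define $K_{s,t}(x)$ to be its vague limit when this exists and has mass one, and $\delta_x$ otherwise. Put $K_{s,s}(x)=\delta_x$. Then $K_{s,t}$ is $\cB(H)\otimes\cF_{s,t}$-measurable. Comparing $\Pi$ and $\Pi_m$ with their union, we get, for every partition $\Pi$ of $[s,t]$,
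\begin{equation}\label{key}
K_{s,t}(x)=k_\Pi(x)\quad\text{a.s.\ on }A_\Pi.
\end{equation}
Concatenating fine partitions of $[s,t]$ and $[t,u]$ gives the flow property. The one-step partition and \eqref{chart} give the required agreement with $K^v$ at $v$.

\subsection{Continuity and stationarity}\label{cont}
Let $\BB=C_0(H;L^2)$. For compactly supported continuous $f$, the sum \eqref{k} is finite, so $(s,t)\mapsto k_{s,t}f$ is continuous with values in $\BB$. By density this holds for all $f\in C_0(H)$.

Next let $F\in\BB$ be bounded and $\cB(H)\otimes\cF_{b,b'}$-measurable. For $a\le b$, Jensen's inequality and independence give $\|k_{a,b}F\|\le\|F\|$. Since $F$ is a limit in $\BB$ of finite sums $\sum_jF(y_j)f_j$ with $f_j\in C_0(H)$, the map $a\mapsto k_{a,b}F$ is also continuous with values in $\BB$. Working from the right, we find that $k_\Pi f$ belongs to $\BB$ and is continuous in the two end points of $\Pi$, the other points being fixed. By \eqref{key},
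$$\|K_{s,t}f-k_\Pi f\|\le2\|f\|_\infty\,\PP(A_\Pi^c)^{1/2}.$$
Given $(s_0,t_0)$, take the interior points of $\Pi$ from a fine grid avoiding $s_0$ and $t_0$. They do not change for $(s,t)$ near $(s_0,t_0)$, and the bound is uniformly small. This proves Definition \ref{flow}(c).

Being continuous in probability in $x$, $K_{s,t}$ has a $\cB(H)\otimes\cF^K_{s,t}$-measurable modification. We adopt it. By the substitution rule the preceding identities are unaffected, so $K$ is an adapted flow.

For stationarity, fix one vertex $v_0$, and replace $W_{s,t}$ in the edge terms of \eqref{k} by $K^{v_0}_{s,t}\phi(x_0)$. By \eqref{W}, identity \eqref{key} remains true, and $k_{s,t}$ is now a fixed function of $(K^v_{s,t})_{v\in V}$. By independence, the moment kernels satisfy
$$\EE[k_\Pi^{\otimes m}]=\EE[k_{t_0,t_1}^{\otimes m}]\cdots\EE[k_{t_{n-1},t_n}^{\otimes m}].$$
Under the hypothesis of the theorem, the right side is invariant under time shifts. By \eqref{key}, so are the moments $\EE[K_{s,t}^{\otimes m}]$, which determine the law of $K_{s,t}$. Using mixed tensor products, the same argument shows that several flows glued from the same jointly stationary data are jointly stationary.

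\subsection{The SDE and uniqueness}
Write $\mu_u=K_{s,u}(x)$, let $f\in\cD$ have compact support, and let $[a,b]$ be a step of a partition $\Pi$ of $[s,t]$. For $u\in[a,b]$ put
$$\mu_u^c=\int\mu_a(dy)\,\chi_c(y)\,K^c_{a,u}(y).$$
The function $\theta_cf$ belongs to the domain of $H^c$, and is zero for all but finitely many $c$. Condition on $\cF_{s,a}$ and integrate the equation for $K^c_{a,\cdot}(y)$ against the finite measure $\chi_c\mu_a$. The integrands are bounded and, by Definition \ref{flow}(c), have versions that are progressively measurable jointly with $y$. So the integrals can be exchanged, by the stochastic Fubini theorem \cite[Chapter IV]{Pr}:
\begin{equation}\label{Ec}
\mu^c_b(\theta_cf)-\mu^c_a(\theta_cf)=\int_a^b\mu^c_u((\theta_cf)')\,dW_u+\frac12\int_a^b\mu^c_u((\theta_cf)'')\,du.
\end{equation}
For each $u\in[a,b]$, a.s.\ on $A_{a,b}$, we have $\mu_u=\mu_ak_{a,u}=\sum_c\mu_u^c$, and $\mu^c_u$ is carried by the open set $U_c^1$, on which $\theta_cf=f$. Two It\^o integrals coincide a.s.\ on any event on which their integrands coincide, since their difference has zero quadratic variation there. Summing \eqref{Ec} over $c$ thus gives the equation for $\mu$ and $f$ between $a$ and $b$, on $A_{a,b}$. The identity $\mu_u=\sum_c\mu^c_u$ also transfers \eqref{N} from the $K^c$ to $K$.

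Adding the $n$ steps, we obtain \eqref{E} and \eqref{N} on $A_\Pi$. On this event the measures $\mu_u$, $u\le t$, are carried by $\bar B(x,n\ell)$, so a cutoff removes the restriction on the support of $f$. As $\PP(A_\Pi)\to1$, $K$ is a solution.

Finally, let $K'$ be another adapted solution agreeing with each $K^v$ at $v$. Then $K'_{s,t}(x)=K_{s,t}(x)$ a.s.\ on $A_{s,t}$: by assumption if $d(x,V)\le\ell$, and by Lemma \ref{local}(a) otherwise. The flow property extends this equality to $A_\Pi$ for every $\Pi$, so it holds a.s. \qed

\section{Solutions on star graphs}
To pass from agreement at a vertex to \eqref{P}, we need to know that mass cannot cross a vertex without forming an atom there. This will follow from the next lemma.

\begin{lemma}\label{finite}
If $K$ is a solution on a star graph, then $K_{s,t}(x)$ a.s.\ has finite support.
\end{lemma}

\begin{proof}
Shift time so that $s=0$. Parametrize the edges by $[0,\infty)$ or $(-\infty,0]$, set $\pi(e_i(r))=r$, and let $\nu_t$ be the image of $K_{0,t}(x)$ under $\pi$. The fibres of $\pi$ are finite, so it suffices to show that $\nu_t$ is a Dirac mass.

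Let $\alpha^+$ and $\alpha^-$ be the total weights of the outgoing and incoming edges. Harrison and Shepp \cite{HS} proved that for $|\beta|\le1$ the equation $Y_t=Y_0+W_{0,t}+\beta\Lambda_t$, where $\Lambda$ is the symmetric local time of $Y$ at $0$, has a solution adapted to $W$. Take $Y_0=\pi(x)$ and $\beta=\alpha^+-\alpha^-$, and put $\eta_t=\nu_t-\delta_{Y_t}$. Call a bounded continuous function $g$ on $\RR$ admissible if it is $C^2$ with bounded derivatives on each closed half-line, and $\alpha^+g'(0+)=\alpha^-g'(0-)$. For such $g$, equation \eqref{E} for $g\circ\pi$ and the It\^o--Tanaka formula for $g(Y)$ give
$$d\eta_t(g)=\eta_t(g')\,dW_t+\tfrac12\eta_t(g'')\,dt,\qquad\eta_0=0.$$
For a deterministic step function $h$, let $Z_t=\exp(\int_0^th\,dW-\frac12\int_0^th^2du)$ and $m_t=\EE[Z_t\eta_t]$. The signed measures $m_t$ have total variation at most $2$ and are vaguely continuous in $t$. For almost every $t$ they do not charge $0$, by \eqref{N} and the occupation times formula for $Y$. Integration by parts gives
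$$m_t(g)=\int_0^tm_u\big(\tfrac12g''+h(u)g'\big)\,du.$$

We claim that $m\equiv0$. By induction on the steps of $h$, we may suppose that $m_a=0$ and that $h$ equals a constant $\gamma$ on $[a,\infty)$. For $\lambda>0$ and $\psi\in C_c(\RR)$, there is an admissible $g$ with
$$\lambda g-\tfrac12g''-\gamma g'=\psi\quad\text{on }\RR\setminus\{0\}.$$
Indeed, let $\kappa_-<0<\kappa_+$ be the roots of $\frac12\kappa^2+\gamma\kappa=\lambda$. Take the bounded solution on the whole line, and add a multiple of the function equal to $e^{\kappa_-r}$ for $r\ge0$ and to $e^{\kappa_+r}$ for $r\le0$. The condition at $0$ can be met because $\alpha^+\kappa_--\alpha^-\kappa_+<0$. With this $g$ we get $\int_a^\infty e^{-\lambda t}m_t(\psi)\,dt=e^{-\lambda a}m_a(g)=0$. Uniqueness of Laplace transforms proves the claim.

The variables $Z_t$ span a dense subspace of $L^2(\cF^W_{0,t})$ as $h$ varies. Hence $\EE[\nu_t(\psi)\,|\,\cF^W_{0,t}]=\psi(Y_t)$. Applying this to $\psi$ and $\psi^2$ gives $\EE\int(\psi(r)-\psi(Y_t))^2\nu_t(dr)=0$, so $\nu_t=\delta_{Y_t}$ a.s.
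\end{proof}

\section{Exit times: proof of Theorem \ref{main}}
\begin{lemma}\label{exit}
Let $K$ and $\hat K^v$ be adapted solutions on $G$ and $\hat G_v$. They satisfy \eqref{P} if and only if they agree at $v$.
\end{lemma}

\begin{proof}
Let $x\in\bar B(v,\ell)$. If $A_{s,t}$ occurs, so does $A_{s,t'}$ for some $t'>t$, and then $t<\rho_s^{x,v}$ by Lemma \ref{local}(b). So \eqref{P} implies agreement.

Conversely, assume agreement and let $x\in G_v$. Fix a partition $\Pi$ of $[s,t]$ and work on $A_\Pi\cap\{t<\rho_s^{x,v}\}$. We show by induction that at each point of $\Pi$ the two flows started from $(s,x)$ give the same measure on $G_v$. Let $[a,b]$ be a step, and suppose that $K_{s,a}(x)=\hat K^v_{s,a}(x)=\mu$. By Lemma \ref{finite}, $\mu$ has finite support. By the flow property it is enough to check that $K_{a,b}(y)=\hat K^v_{a,b}(y)$ at each atom $y$ of $\mu$. The substitution rule lets us apply agreement and Lemma \ref{local} at these atoms.

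If $d(y,v)\le\ell$, the equality is the assumption. Otherwise $y+W_{a,\cdot}$ does not reach $v$ during $[a,b]$. Suppose it reaches the other end $v'$ of its edge, first at a time $\tau\le b$. For rational $u\in(a,\tau)$,
$$K_{s,u}(x)=\mu K_{a,u}\ge\mu(\{y\})\,\delta_{y+W_{a,u}}.$$
Letting $u\uparrow\tau$ gives $K_{s,\tau}(x,\{v'\})\ge\mu(\{y\})>0$, which contradicts $t<\rho_s^{x,v}$. So the path stays in its edge, and both measures equal $\delta_{y+W_{a,b}}$. This completes the induction. Since $\PP(A_\Pi)\to1$, \eqref{P} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{exit}, we may replace \eqref{P} by agreement at $v$. For (i), apply Theorem \ref{glue} with
$$\cF=\hat\cF,\qquad H=G,\qquad K^v=\hat K^v.$$
For (ii), apply it with
$$\cF=\cF^K,\qquad H=\hat G_v,\qquad K^v=K.$$
In both cases $\cF$ contains $\cF^W$, by \eqref{W}.

It remains to prove the ``only if'' assertion in (i). By uniqueness in Theorem \ref{glue}, each $\hat K^v$ is the flow on $\hat G_v$ glued from $K$. If $K$ is stationary, these flows are jointly stationary by the last sentence of Section \ref{cont}.
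\end{proof}

\section{Appendix: on the hypotheses}
\subsection{Joint stationarity is not automatic}
Let $G=\RR$ and $V=\{-1,0,1\}$. Orient the edges away from $\pm1$, and take all transmission parameters equal to $1/2$. On the stars at $\pm1$, \eqref{E} is Tanaka's equation driven by $W$. On the star at $0$ it is Tanaka's equation driven by $-W$.

By \cite{LR06}, Tanaka's equation has a solution adapted to $\cF^W$, and also a flow of mappings $\varphi$, unique in law, with $|\varphi_{s,t}(0)|=W_t-\min_{[s,t]}W$. The mirror image $\check\varphi_{s,t}(x)=-\varphi_{s,t}(-x)$ has the same joint law with $W$ as $\varphi$. Use the solution adapted to $\cF^W$ at the vertex $0$, and $\varphi$ at $-1$. At $1$, use $\varphi$ before time $0$ and $\check\varphi$ after time $0$, composing the two across that time.

Each of these is an SFK solution. All are adapted to the noise of $\varphi$, so $\hat\cF$ is i.d.i. However, the last two flows a.s.\ send the centre of the star to the same point when $t\le0$, and to different points when $0\le s<t$. By Theorem \ref{main}, the glued flow is not stationary.

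\subsection{Solutions that spend time at the vertices}\label{sticky}
Without \eqref{N}, the convention $f'=f''=0$ on $V$ admits further solutions, such as the flow absorbed at the vertices. They do not appear in the classification quoted in \cite{HR}. Section 3 applies to them unchanged, and Theorem \ref{main} holds for them if $\rho_s^{x,v}$ is replaced by the infimum of the times $u$ at which the support of $K_{s,u}(x)$ is not contained in $G_v$.

Only the proof of Lemma \ref{exit} has to be adjusted, and Lemma \ref{finite} is no longer needed. Suppose that the translate of a point of the support of $\mu$ reaches a vertex $v'\ne v$ during $[a,b]$. Take for $y$ the point of the support on that edge closest to $v'$. The mass of $\mu$ near $y$ is translated until the time $\tau$ at which $y+W_{a,\cdot}$ reaches $v'$. The same passage to the limit puts $v'$ in the support of $K_{s,\tau}(x)$, which is the required contradiction.

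\end{document}
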